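\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Elliptic cylinders do not contain all knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Pecker states that every knot is a billiard knot in every
non-circular elliptic cylinder. We show that this statement is false: the
closure of the braid
$(\sigma_1\sigma_2\sigma_1)^4\sigma_1^{25}\sigma_2^{25}\sigma_3^{5}$
occurs in no such cylinder. We locate the error in the original argument.
We also give a short proof that the statement becomes true if the ellipse may
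be slightly perturbed, in a way that depends on the knot or link.

\medskip\noindent
{\bf keywords:} billiard knots, elliptic billiards, Poncelet polygons,
closed braids, Dehn colorings
\end{abstract}

\tableofcontents

\section{Introduction}

In elliptic coordinates, the motion of a billiard ball in an ellipse splits into
two independent motions. This separation of variables goes back to Jacobi, and it
accounts for Poncelet's closure theorem and for many other regularities of the
trajectories (see \cite{LT}). We shall see that it also restricts the knots that
a ball can trace in a cylinder over an ellipse.

Following Jones and Przytycki \cite{JP}, a simple closed billiard trajectory in a
solid is called a billiard knot. Lamm and Obermeyer \cite{LO} found knots that do
not occur in a circular cylinder. Koseleff and Pecker \cite{KP} realized each
link in a suitable convex prism. Lamm conjectured that one elliptic cylinder
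suffices for all knots, and the main theorem of \cite{Pe} asserts that every knot
or link occurs in $E\times[0,1]$, for every non-circular ellipse $E$.

Our aim was to simplify the proof of that theorem. This cannot be done, because
the theorem is false.

\medskip\noindent
{\bf Theorem \ref{main}}
{\em The closure $K$ of the $4$-string braid
$$\beta_0=(\sigma_1\sigma_2\sigma_1)^4\,\sigma_1^{25}\,\sigma_2^{25}\,\sigma_3^{5}$$
is not a billiard knot in $E\times[0,1]$, for any non-circular ellipse $E$.}

\medskip\noindent
Together with \cite{LO}, this disproves Lamm's conjecture. The result of
\cite{KP} does not depend on \cite{Pe}, and its method yields a weaker statement
which is true.

\medskip\noindent
{\bf Theorem \ref{perturbed}}
{\em Let $E$ be a non-circular ellipse and $\mathcal L$ a link. There are smooth
strictly convex tables $E'$, arbitrarily $C^\infty$-close to $E$, such that
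$\mathcal L$ is a billiard link in $E'\times[0,1]$.}

\medskip
Section 2 shows that a billiard knot in an elliptic cylinder either has a
symmetry of order two, or is the closure of a braid of a special form, which we
call separable. The product of sines that gives the crossing signs was used by
Lamm \cite{La} for the circular cylinder. Remark \ref{error} explains what goes
wrong in \cite{Pe}.

Section 3 defines an elementary invariant, a sum of weights over the crossings of
a Dehn-colored diagram, in the manner of the cocycle invariants of \cite{CJKLS}.
The weights, the prime $5$ and the factor $(\sigma_1\sigma_2\sigma_1)^4$ were
suggested by the Burnside group obstruction of D\c{a}bkowski and Przytycki
\cite{DP}. No result of these two papers is needed.

Section 4 computes the invariant for separable braids, and section 5 contains the
proofs of the two theorems.

\section{Billiard trajectories in an elliptic cylinder}\label{geometry}

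After a similarity, the cylinder is $E\times[0,h]$, where $E\subset{\bf C}$ has
foci $\pm1$. Let $(Z(t),z(t))$ be a nontrivial billiard knot in it, with either
orientation. In particular it does not lie in a plane. Here $t$ is the arc length
of the plane billiard trajectory $Z$, and we write $L$ for the least period of
the knot. The height $z$ is a sawtooth function, so that
\begin{equation}\label{height}
\cos(\pi z/h)=\cos(\nu t+\psi),\qquad \nu L\in2\pi\ZZ .
\end{equation}

\subsection{Separation of variables}

The least period of $Z$ is also $L$. Indeed, if $Z$ had a period $L'\in(0,L)$,
the function $z(t+L')-z(t)$, whose mean is zero, would vanish somewhere, and the
knot would have a double point.

Moreover $Z$ avoids the foci. Otherwise it would pass through them alternately,
without following the major axis. At each passage, consider the angle between the
velocity and the direction of the other focus. Two successive angles are an
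interior angle and a non-adjacent exterior angle of a triangle. So these angles
increase strictly, which contradicts periodicity.

We can therefore write $Z=\cosh\zeta$, with $\zeta=\xi+i\eta$ continuous and
$\sinh\zeta\neq0$. The table is given by $|\xi|\le\xi_0$. Define a new time
$\tau$ by $dt=|\sinh\zeta|^2d\tau$, and let primes denote $d/d\tau$. Along a side
with unit velocity $v$ we have $\zeta'=v\sinh\bar\zeta$. Hence
$$
\zeta''=\sinh\zeta\cosh\bar\zeta=\sinh\xi\cosh\xi+i\sin\eta\cos\eta,
\qquad |\zeta'|^2=\sinh^2\xi+\sin^2\eta .
$$
Since $\cosh$ is conformal, a reflection reverses $\xi'$ and preserves $\eta'$.
So there is a constant $\lambda$ such that, along the whole trajectory,
\begin{equation}\label{sep}
\xi'^2=\sinh^2\xi-\lambda,\qquad \eta'^2=\sin^2\eta+\lambda,\qquad
t'=\sinh^2\xi+\sin^2\eta .
\end{equation}

\subsection{Symmetric knots and separable braids}

Let us call a knot {\em symmetric} if it has period two (it is invariant under a
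half-turn whose axis it does not meet), or if it is strongly positive
amphicheiral (it is invariant, with its orientation, under a central symmetry).

Let us call a braid on $p$ strings {\em separable} if it has the form
\begin{equation}\label{braid}
C_1C_2\cdots C_{2n},\qquad
C_r=\prod_{\substack{0<j<p\\ j\equiv r\ ({\rm mod}\ 2)}}\sigma_j^{\,\eps_r\delta_j},
\end{equation}
where $n$ is odd, $\eps_r,\delta_j\in\{\pm1\}$, and $\eps_{r+n}=\eps_r$.

\begin{proposition}\label{structure}
A nontrivial billiard knot in $E\times[0,h]$ is symmetric, or is the closure of a
separable braid.
\end{proposition}

\begin{proof}
Let $T$ be the least period of $Z$ as a function of $\tau$. Recall that $\cosh$
is injective on each strip $m\pi<\eta<(m+1)\pi$.

If $\lambda=0$, then either $\sin\eta=0$ identically and $Z$ follows the major
axis, or $\eta$ is strictly monotone inside one such strip and $Z$ is not
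periodic. Both cases are excluded.

If $\lambda<0$, we may suppose $0<\eta<\pi$. Then $\xi$ travels back and forth
between $\pm\xi_0$, and $\eta-\pi/2$ oscillates like a pendulum or is identically
zero. Each of these two functions, unless it is zero, is changed into its
opposite after half of its least period. As $T$ is a period of both, the shift
$\tau\mapsto\tau+T/2$ multiplies each of them by a sign. It does the same to the
two coordinates $\cosh\xi\cos\eta$ and $\sinh\xi\sin\eta$ of $Z$.

If $\lambda>0$, we may suppose $\xi>0$, and take $\tau=0$ at a minimum of $\xi$.
Then $\xi$ is even, has a least period $T_1$, and increases on $[0,T_1/2]$. The
function $\eta$ is strictly monotone, and $\eta(\tau+T_2)=\eta(\tau)\pm\pi$ for
some $T_2>0$. The point $Z$ determines $\xi$, and $\eta$ modulo $2\pi$. Therefore
$T=nT_1=2pT_2$ with $n$ and $p$ coprime. If $n$ is even, then $p$ is odd and
$Z(\tau+T/2)=-Z(\tau)$.

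\medskip
{\em First case: $\lambda<0$, or $\lambda>0$ and $n$ is even.}
By (\ref{sep}), $t'$ has period $T/2$, so shifting $\tau$ by $T/2$ shifts $t$ by
$L/2$. By (\ref{height}), this multiplies $z-h/2$ by a sign. Thus the shift is
induced by a map ${\rm diag}(\pm1,\pm1,\pm1)$, the origin being the center of the
cylinder. This map preserves the oriented knot and has no fixed point on it. As
the knot is connected, the map is neither the identity nor a reflection in a
plane. So the knot is symmetric.

\medskip
{\em Second case: $\lambda>0$ and $n$ is odd.}
Rescale $\tau$ so that $T_1=2p$, $T_2=n$ and $T=2np$. The map
$(x,y)\mapsto\cosh(\xi(y)+i\eta(x))$ embeds the annulus
$(\RR/2n\ZZ)\times[0,p]$ in $E$. In these coordinates $Z$ is the zigzag
$$\tau\longmapsto\bigl(\tau \bmod 2n,\ {\rm dist}(\tau,2p\ZZ)\bigr).$$
This is a closed braid diagram: over a non-integer $x$ it has one string in each
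band $j-1<y<j$. The two times of a crossing are congruent modulo $2n$ and
opposite modulo $2p$, so they are integers. The crossings are thus the integer
points $(r,j)$ with $0<j<p$ and $r\equiv j \pmod 2$, and $(r,j)$ contributes a
letter $\sigma_j^{\pm1}$.

Since $n$ is prime to $2p$, we can write $1=k+l$ with $k\in2p\ZZ$ and
$l\in n\ZZ$. The branch of slope $\pm1$ passes through $(r,j)$ at the time
$kr\pm lj$, because this integer is congruent to $r$ modulo $2n$ and to $\pm j$
modulo $2p$. Integrating the last equation of (\ref{sep}) gives
$$t(\tau)=\frac LT\,\tau+F(\tau)+G(\tau),$$
where $F$ has period $n$, and $G$ is odd and has period $2p$. Hence
\begin{equation}\label{times}
t(kr\pm lj)=U_r\pm V_j,\qquad
U_r=\frac LT\,kr+F(r),\quad V_j=\frac LT\,lj+G(j).
\end{equation}
By (\ref{height}), the values of $\cos(\pi z/h)$ on the two branches differ by
$$-2\sin(\nu U_r+\psi)\,\sin(\nu V_j),$$
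which is nonzero at every crossing. Let $\eps_r$ and $\delta_j$ be the signs of
the two sines. The letter at $(r,j)$ has exponent $\eps_r\delta_j$, up to a
global sign that we absorb in the $\delta_j$. Finally $U_{r+n}-U_r\in L\ZZ$,
whence $\eps_{r+n}=\eps_r$.
\end{proof}

\begin{remark}\label{error}
The proof in \cite{Pe} rests on its Proposition 17 (we use the numbering of the
arXiv version). It claims that the arc lengths of the crossings of a suitable odd
Poncelet polygon are linearly independent over $\QQ$. This never holds when there
are crossings. By (\ref{times}), the difference of the two arc lengths at a
crossing $(r,1)$ is congruent to $2V_1$ modulo $L$. These $n\ge3$ differences lie
in $(-L,L)$, so two of them are equal.

The faulty step is the assertion that $\sqrt{{\rm sn}^2\varphi+c^2/(1-c^2)}$ has
branch points. In the notation of \cite{Pe}, the ellipses have semi-axes $a,b$
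and $1,c$, with $a^2-b^2=1-c^2$. The squared modulus given by its Lemma 10 is then
$(a^2-b^2/c^2)/(a^2-1)=-(1-c^2)/c^2$. So the radical is a constant multiple of
${\rm dn}\,\varphi$, which is meromorphic.
\end{remark}

\section{An invariant of closed braids}

\subsection{Labels and weights}

Let $\beta$ be a braid word on $p$ strings. Let $\Lambda$ be the free abelian
group with basis $x_1,\dots,x_p$, and put $x_0=0$. We give labels
$y_0,\dots,y_p\in\Lambda$ to the $p+1$ gaps determined by the strings. Initially
$y_j=x_j$. As we read the word, a letter $\sigma_j^{\pm1}$ replaces $y_j$ by
$$y_j'=y_j\pm(y_{j+1}-y_{j-1}).$$
At every stage, $y_1,\dots,y_p$ is a basis of $\Lambda$. Let $M(\beta)$ be the
quotient of $\Lambda$ in which each final label is identified with the
corresponding initial label. This is the usual group of Dehn colorings: it has a
generator for each region of the closed diagram, a relation for each crossing,
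and the relation $x_0=0$.

By a {\em form} we mean an alternating bilinear map
$\omega:M(\beta)\times M(\beta)\to\ZZ/25$. The {\em weight} of the above letter
$\sigma_j^{\pm1}$ is
$$\pm\bigl(\omega(y_j,y_j')^2-\omega(y_{j-1},y_{j+1})^2\bigr),$$
and $Q(\omega)\in\ZZ/25$ is the sum of the weights of all the letters.

\begin{proposition}\label{invariance}
If $\beta$ and $\beta'$ have isotopic oriented closures, there is an isomorphism
$M(\beta)\cong M(\beta')$ under which the functions $Q$ agree.
\end{proposition}

\begin{proof}
By Markov's theorem (see \cite{Bi}), the two words are related by the relations
of the braid groups, by cyclic permutations, and by moves
$\beta\leftrightarrow\beta\sigma_p^{\pm1}$ that add or remove a string.

Cyclic permutations and exchanges of distant letters do not alter the closed
diagram. Two adjacent inverse letters restore the labels and have opposite
weights. Appending $\sigma_p^{\pm1}$ adds the generator $x_{p+1}$, the relation
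$x_{p+1}=y_{p-1}$, and a letter of weight zero.

It remains to compare $\sigma_j\sigma_{j+1}\sigma_j$ with
$\sigma_{j+1}\sigma_j\sigma_{j+1}$. Write the incoming labels
$y_{j-1},\dots,y_{j+2}$ as $(a,\,d-w,\,a+v,\,d)$. Both words turn them into
$(a,\,d+v,\,a+w,\,d)$. Put $\kappa=\omega(v,w)$ and $a_v=\omega(a,v)$, and define
$a_w,d_v,d_w$ in the same way. Letter by letter, the weights of the two words are
\begin{gather*}
\bigl[(d_v+\kappa)^2-a_v^2\bigr]
+\bigl[(a_w-a_v+\kappa)^2-(d_w-d_v)^2\bigr]
+\bigl[(d_w+\kappa)^2-a_w^2\bigr],\\
\bigl[(a_w+\kappa)^2-d_w^2\bigr]
+\bigl[(d_v+d_w+\kappa)^2-(a_v+a_w)^2\bigr]
+\bigl[(\kappa-a_v)^2-d_v^2\bigr].
\end{gather*}
Both sums are equal to
\begin{equation}\label{half}
3\kappa^2+2\kappa\,(d_v+d_w+a_w-a_v)+2(d_vd_w-a_va_w),
\end{equation}
as required.
\end{proof}

\subsection{The knot $K$}

The permutation of $\beta_0$ is that of $\sigma_1\sigma_2\sigma_3$, so its
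closure $K$ is a knot.

\begin{lemma}\label{K}
We have $M(\beta_0)=\ZZ\oplus H$ with $H\cong(\ZZ/25)^2\oplus\ZZ/5$. If a form
satisfies $Q(\omega)\equiv0\pmod5$, then $\omega\equiv0\pmod5$ on $H\times H$.
\end{lemma}

\begin{proof}
Put $v_j=x_{j+1}-x_{j-1}$, so that $x_1,v_1,v_2,v_3$ is a basis of $\Lambda$. In
the notation of the last proof, $\sigma_1\sigma_2\sigma_1$ replaces $(v,w)$ by
$(w,-v)$, and preserves $a$, $d$ and $\kappa$. Its fourth power therefore restores
the labels. Summed over the four steps, the second and third terms of
(\ref{half}) vanish, which leaves the weight $12\,\omega(v_1,v_2)^2$.

The three remaining factors of $\beta_0$ give the relations
$25v_1=25v_2=5v_3=0$. This proves the first assertion. All the letters of a power
of $\sigma_j$ have the same weight, so these factors contribute multiples of $5$
to $Q$. Hence
$$Q(\omega)\equiv12\,\omega(v_1,v_2)^2\pmod5 .$$
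Since $5v_3=0$, we also have $\omega(v_3,\cdot)\equiv0\pmod5$. The second
assertion follows.
\end{proof}

\section{Two lemmas on separable braids}

In this section $\beta$ is the separable braid (\ref{braid}), and $e$ is the odd
integer $\eps_1+\dots+\eps_n$. Define polynomials in $\ZZ[s]$ by
\begin{align*}
a_{-1}=a_0=1,&\qquad a_r=a_{r-2}+\eps_r\,s\,a_{r-1},\\
b_0=0,\ b_1=1,&\qquad b_{j+1}=b_{j-1}+\delta_j\,s\,b_j .
\end{align*}
For $1\le j\le p$, the polynomial $b_j$ has leading term $\pm s^{j-1}$, and it is
even or odd according to the parity of $j-1$.

\begin{lemma}\label{ring}
There is a polynomial $P$ with integer coefficients and $P(0)=e$ such that
$x_j\mapsto b_j$ induces an isomorphism
$$M(\beta)\cong\ZZ[s]\big/\bigl(s\,b_p,\ sP(s^2)\bigr).$$
\end{lemma}

\begin{proof}
The map $x_j\mapsto b_j$ identifies $\Lambda$ with $\ZZ[s]/(sb_p)$. After
$C_1\cdots C_r$, the labels are
\begin{equation}\label{labels}
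y_j=a_rb_j\ \text{ if } j\equiv r \!\!\pmod 2,\qquad
y_j=a_{r-1}b_j\ \text{ otherwise.}
\end{equation}
For $j=0$ and $j=p$ this holds because $b_0=0$, $sb_p=0$ and $a_r(0)=1$. For the
other $j$ it follows by induction from
$$a_{r-2}b_j+\eps_r\delta_j\,a_{r-1}(b_{j+1}-b_{j-1})=a_rb_j .$$

The matrix $N_r=\left(\begin{smallmatrix}0&1\\1&\eps_rs\end{smallmatrix}\right)$
sends $(a_{r-2},a_{r-1})$ to $(a_{r-1},a_r)$. Put $N=N_n\cdots N_1$. As $n$ is
odd, $\det N=-1$, and so $N^2-I=(\tr N)\,N$. As $\eps_{r+n}=\eps_r$, this gives
$$(a_{2n-1}-1,\ a_{2n}-1)=(\tr N)\,(a_{n-1},\ a_n).$$
The relators of $M(\beta)$ are therefore the products of $\tr N$ with the elements
$a_{n-1}b_j$ ($j$ odd) and $a_nb_j$ ($j$ even), where $1\le j\le p$. By the same
induction as for (\ref{labels}), these elements are the final labels of the word
$C_{n+1}\cdots C_{2n}$ read on its own. So they form a basis of $\Lambda$, and
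$M(\beta)=\Lambda/(\tr N)\Lambda$.

Conjugation by ${\rm diag}(1,-1)$ turns $N_r(s)$ into $-N_r(-s)$, so $\tr N$ is an
odd polynomial. Its coefficient of $s$ is $\eps_1+\dots+\eps_n$, because
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)^{n-1}=I$. Thus
$\tr N=sP(s^2)$ with $P(0)=e$.
\end{proof}

Each generator of the ideal in lemma \ref{ring} is even or odd. Hence $M(\beta)$
is the direct sum of an even part and an odd part, and the involution
$\bar f(s)=f(-s)$ is defined on it.

\begin{lemma}\label{forms}
Let $\varphi:M(\beta)\to\ZZ/25$ be an additive map that vanishes on the even
part. Then $\omega(f,g)=\varphi(\bar fg)$ is a form, and $Q(\omega)$ is a
multiple of $e$.
\end{lemma}

\begin{proof}
Since $\bar ff$ is even, $\omega$ is alternating. We compute the weight of the
letter $\sigma_j^{\eps_r\delta_j}$ of $C_r$ from (\ref{labels}). As $b_{j-1}$ and
$b_{j+1}$ have the same parity,
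$$\omega(a_{r-1}b_{j-1},\,a_{r-1}b_{j+1})=0 .$$
By the recurrence, $\bar a_{r-1}a_r+a_{r-1}\bar a_r$ does not depend on $r$. So it
equals $2$, and the even part of $\bar a_{r-2}a_{r-1}$ is $1$. Therefore
$$\omega(a_{r-2}b_j,\,a_rb_j)=\pm\varphi(s\,b_j^2\,\bar a_{r-2}a_{r-1})
=\pm\varphi(s\,b_j^2).$$
The weight is thus $\eps_r\delta_j\,\varphi(sb_j^2)^2$. For fixed $j$, the
integers $r\equiv j\pmod2$ between $1$ and $2n$ represent each class modulo $n$
once. Hence $Q(\omega)=e\sum_j\delta_j\,\varphi(sb_j^2)^2$.
\end{proof}

\section{Proofs of the theorems}

\subsection{The counterexample}

We need three classical facts about the Alexander polynomial $\Delta$. Each holds
up to a factor $\pm t^i$, and $f$ denotes a polynomial with integer coefficients.
\begin{itemize}
\item If a knot has period two, then
$\Delta\equiv f^2\,(1+t+\dots+t^{m-1})\pmod2$ for some $f$ and some $m\ge1$
(Murasugi \cite{Mu}).
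\item If a knot is strongly positive amphicheiral, then $\Delta=f^2$ for some $f$
(Hartley and Kawauchi \cite{HK}).
\item If a knot is the closure of a $3$-string braid $\beta$, then
$(1+t+t^2)\Delta=\det(I-\rho(\beta))$, where
$\rho(\sigma_1)=\left(\begin{smallmatrix}-t&1\\0&1\end{smallmatrix}\right)$ and
$\rho(\sigma_2)=\left(\begin{smallmatrix}1&0\\t&-t\end{smallmatrix}\right)$
(Burau, see \cite{Bi}).
\end{itemize}

\begin{theorem}\label{main}
The closure $K$ of
$\beta_0=(\sigma_1\sigma_2\sigma_1)^4\sigma_1^{25}\sigma_2^{25}\sigma_3^{5}$
is not a billiard knot in $E\times[0,1]$, for any non-circular ellipse $E$.
\end{theorem}

\begin{proof}
We exclude the two possibilities of proposition \ref{structure}.

\medskip
{\em $K$ is not symmetric, and in particular not trivial.}
It is the connected sum of the closure of
$(\sigma_1\sigma_2\sigma_1)^4\sigma_1^{25}\sigma_2^{25}$ and of the $(2,5)$ torus
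knot, whose polynomial is $(1+t^5)/(1+t)$. Since
$\rho(\sigma_1\sigma_2\sigma_1)^4=t^6I$, Burau's formula gives
$$(1+t)\Delta_K\equiv(1+t+t^2)^{-1}\equiv1-t+t^3\pmod{t^4}.$$
If $K$ were symmetric, we would have $(1+t)\Delta_K\equiv f(t^2)(1+t^m)\pmod2$,
with $f(0)$ odd and $m\ge1$. The coefficient of $t$ forces $m=1$. But then the
coefficients of $t^2$ and $t^3$ would have the same parity, and they do not.

\medskip
{\em $K$ is not the closure of a separable braid $\beta$.}
Suppose that it is. By proposition \ref{invariance}, lemma \ref{K} applies to the
ring $M=M(\beta)$ of lemma \ref{ring}. As $M$ has rank one and $M/sM=\ZZ$, its
torsion subgroup is
$$H=sM\cong\ZZ[s]\big/\bigl(b_p,\,P(s^2)\bigr).$$
If $p$ were odd, $b_p$ would be even, and the last ring would have isomorphic even
and odd parts. This is impossible, since $|H|=5^5$ is not a square.

So $p$ is even and $b_p=s\chi(s^2)$. Put $u=s^2$. The odd part of $H$, which is
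also the odd part of $M$, is isomorphic to
$$\Gamma=\ZZ[u]/(u\chi,P)$$
by $sf(s^2)\mapsto f$. The even part of $H$ is isomorphic to $\ZZ[u]/(\chi,P)$.
Multiplication by $u$ maps this group onto $u\Gamma$. It is also injective: if
$uf=Au\chi+BP$, then $u$ divides $B$ because $P(0)=e\ne0$, and so $f\in(\chi,P)$.
We obtain
$$(\ZZ/25)^2\oplus\ZZ/5\ \cong\ \Gamma\oplus u\Gamma,\qquad
\Gamma/u\Gamma\cong\ZZ/e .$$
The subgroup $u\Gamma$ has no more cyclic factors than $\Gamma$, so it is $0$,
$\ZZ/5$ or $\ZZ/25$. In the first two cases $\Gamma/u\Gamma$ would have order at
least $125$ and exponent at most $25$, and would not be cyclic. Hence
$u\Gamma\cong\ZZ/25$ and $e=\pm5$.

Let $ug(u)$ generate the group $u\Gamma$. A cyclic subgroup of maximal order is a
direct summand, so some additive map $\Gamma\to\ZZ/25$ sends $ug$ to $1$. Regard it
as a map $\varphi$ on the odd part of $M$, and extend it by zero on the even part.
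The form of lemma \ref{forms} then satisfies
$$Q(\omega)\equiv0\pmod5,\qquad
\omega\bigl(s^2,\,sg(s^2)\bigr)=\varphi\bigl(s^3g(s^2)\bigr)=1 .$$
Since $s^2$ and $sg(s^2)$ belong to $H$, this contradicts lemma \ref{K}.
\end{proof}

\subsection{Perturbing the ellipse}

The following proof adapts that of Koseleff and Pecker \cite{KP}. It uses two
known theorems. By Manturov's theorem \cite{Ma}, every link is the closure of a
braid obtained from some $(\sigma_1\cdots\sigma_{p-1})^n$ by inverting some
letters. By Kronecker's theorem \cite[Theorem 443]{HW}, if
$1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\QQ$, then the positive
integer multiples of $(\alpha_1,\dots,\alpha_k)$ are dense in $(\RR/\ZZ)^k$.

\begin{theorem}\label{perturbed}
Let $E$ be a non-circular ellipse and $\mathcal L$ a link. There are smooth
strictly convex tables $E'$, arbitrarily $C^\infty$-close to $E$, such that
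$\mathcal L$ is a billiard link in $E'\times[0,1]$.
\end{theorem}

\begin{proof}
Take $p$ and $n$ from Manturov's theorem. We may add any multiple of $p$ to $n$,
because the pure braid $(\sigma_1\cdots\sigma_{p-1})^p$ becomes trivial when its
strings are stacked at different heights. Place the letter $\sigma_j^{\pm1}$ of
the $i$-th factor at the point $(2i+j,j)$. Then $\mathcal L$ has a diagram in
$(\RR/2n\ZZ)\times[0,p]$ made of zigzags, as in section \ref{geometry}.

The ratio $T_1/(2T_2)$ is positive and continuous for $0<\lambda<\sinh^2\xi_0$,
and it tends to $0$ at the upper end. For large $n$ it therefore takes the value
$p/n$. With $\tau$ rescaled as before, our diagram is the union of the periodic
billiard trajectories $\cosh(\xi(\tau)+i\eta(\tau+2m))$, $0\le m<\gcd(n,p)$.

Let $x\cos\theta_i+y\sin\theta_i=h_i$ be the lines that carry their sides. On
line $i$, the intersection with line $j$ has the coordinate
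$$d_{ij}=\frac{h_j-h_i\cos(\theta_j-\theta_i)}{\sin(\theta_j-\theta_i)} .$$
As functions of all the $\theta_i$ and $h_i$, the $d_{ij}$ ($i\ne j$) are linearly
independent. Indeed, only $d_{ij}$ and $d_{ji}$ have poles along
$\theta_j-\theta_i=0$ and $\theta_j-\theta_i=\pi$, and their residues are equal in
the first case and opposite in the second. A nonzero analytic function vanishes
only on a null set. So an arbitrarily small motion of the lines makes the numbers
$d_{ij}$ linearly independent over $\QQ$, without changing the type of the
diagram.

The vertices and their bisectors have moved only slightly. A small deformation of
the ellipse near each vertex gives a strictly convex curve that passes through the
new vertices and is normal to the new bisectors. The new polygons are billiard
trajectories in the table $E'$ bounded by this curve.

Consider one polygon, of length $L$. Its vertices and crossings cut it into
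segments. Their lengths are differences of consecutive $d_{ij}$ along the sides,
so they are independent over $\QQ$. Measure arc length from a vertex, and let
$t_1,\dots,t_k$ be the parameters of the other cutting points. Then
$1,t_1/L,\dots,t_k/L$ are independent over $\QQ$. For a positive integer $m$,
define a sawtooth height $z\in[0,1]$ by $\cos\pi z=\sin(2\pi mt/L)$. We have
$z(0)=1/2$, and by Kronecker's theorem $m$ can be chosen so that the $z(t_i)$ are
close to any prescribed values in $(0,1)$. Doing this for each polygon realizes
the crossings of $\mathcal L$.
\end{proof}

\end{document}
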